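\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmN}{\mathrm{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\vs}{\mathsf{s}}
\newcommand{\vf}{\mathsf{f}}
\newcommand{\va}{\mathsf{a}}
\newcommand{\vb}{\mathsf{b}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}

\title[Sally modules of rank three]{Sally modules of rank three and the number of Hilbert polynomials}
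\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the Hilbert polynomials of $\fkm$-primary ideals $I$ of Cohen--Macaulay local rings $(A,\fkm)$ of dimension $d$ for which $\rho=\rme_1(I)-\rme_0(I)+\ell_A(A/I)$ is fixed. For each $\rho\ge 3$, the number of tuples $(\rme_2(I),\dots,\rme_d(I))$ over rings containing a field is $2^{2^{\Theta(d)}}$. The lower bound is attained by ideals of reduction number two inside every Cohen--Macaulay local ring with infinite residue field, for instance a regular one. We also show that the Hilbert function of every linearly presented module is encoded by an ideal with $\rho=3$, and that Cohen--Macaulay local rings of dimension and multiplicity $d$ have doubly exponentially many Hilbert polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper asks how far Hilbert functions can be classified when the first Hilbert coefficient is close to its minimum. We refer to \cite{RV} for the general theory.

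Let $(A,\fkm,k)$ be a Cohen--Macaulay local ring of dimension $d\ge 2$ with $k$ infinite. Let $I$ be an $\fkm$-primary ideal and $Q$ a minimal reduction of $I$. The {\it Hilbert coefficients} $\rme_i(I)$ are defined by
\[
\ell_A(A/I^{n+1})=\sum_{i=0}^d(-1)^i\rme_i(I)\binom{n+d-i}{d-i}\qquad (n\gg0).
\]
By Northcott \cite{No}, the integer
\[
\rho(I)=\rme_1(I)-\rme_0(I)+\ell_A(A/I)
\]
is non-negative. It is the rank of the Sally module of Vasconcelos \cite{V}. Since the work of Sally \cite{S}, one has tried to list the Hilbert functions of ideals with small $\rho(I)$, and in particular of those with $I^3=QI^2$. The following results belong to this program.

\begin{itemize}
\item \cite{H,O} $\rho(I)=0$ exactly when $I^2=QI$.
\item \cite{S,GNO,GNO2} If $\rho(I)=1$, then $I^3=QI^2$, and there are exactly $d$ possibilities for $(\rme_2(I),\dots,\rme_d(I))$.
\item \cite{K1,K2} If $I^3=QI^2$, then $\rme_2(I)\le\rho(I)$. When moreover $\fkm I^2\subseteq QI$, the Hilbert functions are listed in \cite{GNO,K1} for small values of $\ell_A(I^2/QI)$.
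\item \cite{R,K3} The reduction number of $I$ is at most $\rho(I)+1$ if $d\le2$ or $k$ has characteristic zero.
\end{itemize}

Let $\rmE(\rho,d)$ be the number of tuples $(\rme_2(I),\dots,\rme_d(I))$ with $\rho(I)=\rho$, where $A$ runs over the Cohen--Macaulay local rings of dimension $d$ containing a field. Any classification in rank $\rho$ has at least this many entries. Kumashiro \cite{K3} recently asked how this number grows with $d$ (over a fixed coefficient field). He described the Sally modules of ideals of reduction number two, realizing them over specially built non-reduced rings, and deduced that $\rmE(\rho,d)\ge p(d)-1$ for $\rho\ge2$. Here $p(d)$ is the number of partitions of $d$, so that $\log p(d)$ is of order $\sqrt d$.

We determine the growth for every $\rho\ge3$. There is an absolute constant $\kappa$ such that
\[
\frac{d}{\kappa}-2\ \le\ \log_2\log_2\rmE(\rho,d)\ \le\ d+O_\rho(\log d)\qquad(d\ge\kappa),
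\]
see Corollary \ref{growth}. No special ring is needed for the lower bound. {\it Every} $A$ as above, of any characteristic, has that many ideals with different tuples, all satisfying
\[
I^3=QI^2,\qquad \fkm I^2\subseteq QI,\qquad \rho(I)=\rho,
\]
see Theorem \ref{main}. These ideals lie in the class studied in \cite{K1}. For reduction number two, the threshold $\rho=3$ is exact, since $\rho=2$ allows fewer than $5^d$ tuples over rings containing a field (Proposition \ref{ranktwo}).

Three further results come from the same method. First, rank three is universal: the Hilbert function of any linearly presented graded module can be read off from that of an ideal with $I^3=QI^2$ and $\rho(I)=3$ (Theorem \ref{universal}). Second, $\rho(I)$ does not bound the regularity of the associated graded ring, in contrast with the reduction number (Corollary \ref{regularity}). Third, Srinivas and Trivedi \cite{ST} proved that Cohen--Macaulay local rings of given dimension and multiplicity have finitely many Hilbert functions. We show that the number of their Hilbert polynomials is $2^{2^{\Theta(d)}}$ when both invariants equal $d$ and the rings contain a field (Theorem \ref{maximal}).

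The double exponential comes from the squaring recursion of Mayr and Meyer \cite{MM}, which is known to produce syzygies of very large degree \cite{BS,Ko}. Large degrees alone do not give many Hilbert polynomials, and the usual construction does not have bounded rank. We therefore run the recursion with linear relations on a bounded number of generators, still using a number of variables linear in the depth of the recursion. We then glue two copies along a scalar, so that doubly exponentially many values of that scalar give different Hilbert polynomials.

Section \ref{prelim} carries out this construction, reduces the number of generators to three, and recalls what we need about Sally modules. Section \ref{results} transfers the construction to an arbitrary Cohen--Macaulay local ring and proves the lower and upper bounds.

\section{Preliminary}\label{prelim}

\subsection{A counter machine}\label{machine}

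Fix an integer $q\ge0$, and put $D_i=2^{2^i}$ and $D=D_q$. The aim of this subsection is Proposition \ref{linear}. The recursion below is a variant of the one in \cite{MM}. We give full proofs, because we need its control graph to be independent of $q$.

Let $T=\{x,y,z,w\}$ and $\bar T=\{\bar x,\bar y,\bar z,\bar w\}$ be sets of symbols. Take variables $v$, $v'$, and $\xi_i$ for $\xi\in T\cup\bar T$ and $0\le i\le q$. A {\it position} is a pair $(i,u)$, where $0\le i\le q$ and $u$ is a monomial in these variables. We call $i$ its {\it level}. The {\it elementary moves} are the following injective, partially defined maps on positions.
\begin{align*}
\up&\colon (i,u)\mapsto(i+1,u)\ \ (i<q), & [\xi]&\colon (i,u)\mapsto(i,\xi_iu)\ \ (\xi\in T\cup\bar T),\\
\mathsf{bot}&\colon (0,u)\mapsto(0,u), & \mathsf{top}&\colon (q,u)\mapsto(q,u),\\
\mathsf{flip}&\colon (i,vu)\mapsto(i,v'u).
\end{align*}
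Words in the elementary moves and their inverses act from left to right. The five words
\[
\up\,[\bar c]^{-1}[\bar c]\,[c]\,\up^{-1}\quad(c\in T)\qquad\text{and}\qquad \mathsf{top}\ \mathsf{flip}
\]
are called {\it output words}.

Let $\Gamma$ be the following labelled graph on the five vertices $\vs,\vf,\va,\va',\vb$. Put
\[
(\vs_x,\vf_x)=(\vs,\va),\quad(\vs_y,\vf_y)=(\vf,\va),\quad(\vs_z,\vf_z)=(\va',\vb),\quad(\vs_w,\vf_w)=(\va,\vb).
\]
The edges are
\begin{enumerate}[{\rm (E1)}]
\item $\vs_c\to\vs$ and $\vf_c\to\vf$, both labelled $[\bar c]\,\up^{-1}$, for each $c\in T$;
\item $\va\to\va'$, labelled $[x]^{-1}[y]$;
\item $\vb\to\vb$, labelled $[z]^{-1}[w]\,O$, for each output word $O$;
\item $\vs\to\vf$, labelled $\mathsf{bot}\,O\,O$, for each output word $O$.
\end{enumerate}
A {\it configuration} $(\sigma,i,u)$ consists of a vertex and a position. A {\it run} is a finite sequence of configurations, each obtained from the previous one by following an edge forward and applying its label, or backward and applying the inverse. It is an {\it $i$-run} if all its configurations have level at most $i$.

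Call a monomial $u$ {\it $i$-clean} if it involves no $\xi_j$ with $j\le i$ and, in case $i<q$, has total degree one in $\bar x_{i+1},\bar y_{i+1},\bar z_{i+1},\bar w_{i+1}$. For such $u$, set $o=c_{i+1}$ if $i<q$ and $\bar c_{i+1}$ divides $u$, and set $o=v'/v$ if $i=q$. Finally, let $\varepsilon(\vs)=0$ and $\varepsilon(\vf)=1$.

\begin{lem}\label{square}
Let $u$ be $i$-clean.
\begin{enumerate}[{\rm (1)}]
\item If $\sigma,\sigma'\in\{\vs,\vf\}$ and an $i$-run leads from $(\sigma,i,u)$ to $(\sigma',i,u')$, then $u'=u\,o^{(\varepsilon(\sigma')-\varepsilon(\sigma))D_i}$.
\item If $u\,o^{D_i}$ is a monomial, then an $i$-run leads from $(\vs,i,u)$ to $(\vf,i,u\,o^{D_i})$.
\end{enumerate}
\end{lem}

\begin{proof}
An $i$-run does not change the exponents of the variables $\bar c_{i+1}$. Hence only one output word can be applied at level $i$, and it multiplies the monomial by $o$. We argue by induction on $i$. A $0$-run cannot use (E1), so one starting at $\vs$ or $\vf$ uses only (E4). This settles the case $i=0$.

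Let $i>0$ and $\delta=D_{i-1}$. We claim that, whenever the run in (1) is at level $i$, its monomial involves no $\xi_j$ with $j<i$ and no $\bar c_i$. This holds at the start and is preserved by (E2) and (E3), while (E4) cannot be used at level $i$. The only other possibility is to descend along an edge (E1) belonging to some $c\in T$. The monomial then becomes $(i-1)$-clean and divisible by $\bar c_i$. What follows, until the return to level $i$, is an $(i-1)$-run ending at $\vs$ or $\vf$ at level $i-1$. By induction it changes only the exponent of $c_i$. So the run must ascend along an edge (E1) belonging to the same $c$, and the claim follows. Moreover, the whole excursion either has no effect, or leads from $\vs_c$ to $\vf_c$ and multiplies by $c_i^{\delta}$, or does the reverse.

Thus, at level $i$, the run is made of the following moves and their inverses, where each arrow shows the multiplier:
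\[
\vs\xrightarrow{x_i^\delta}\va,\quad
\vf\xrightarrow{y_i^\delta}\va,\quad
\va\xrightarrow{y_i/x_i}\va',\quad
\va'\xrightarrow{z_i^\delta}\vb,\quad
\vb\xrightarrow{o\,w_i/z_i}\vb,\quad
\va\xrightarrow{w_i^\delta}\vb .
\]
Write the current monomial as $u\,x_i^Xy_i^Yz_i^Zw_i^Wo^m$. Checking the six moves, we see that the triple
\[
\bigl(X+Y,\ Z+W,\ m+\varepsilon(\sigma)\delta^2-\delta Y-W\bigr)
\]
depends only on the current vertex, and is given by
\[
\begin{array}{ccccc}
\vs&\va&\va'&\vb&\vf\\ \hline
(0,0,0)&(\delta,0,0)&(\delta,0,-\delta)&(\delta,\delta,-\delta)&(0,0,\delta^2).
\end{array}
\]
Since $X,Y,Z,W\ge0$, they all vanish at $\sigma'$, and there $m=(\varepsilon(\sigma')-\varepsilon(\sigma))\delta^2$. As $\delta^2=D_i$, this proves (1).

By induction, each of the six moves and their inverses can be performed whenever its result is a monomial. For (2), go from $\vs$ to $\va$. Then repeat the following $\delta$ times: go through $\va'$ to $\vb$, take the loop $\delta$ times, and return to $\va$ by the inverse of the last move. Finally go from $\va$ to $\vf$.
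\end{proof}

A {\it linear system} consists of a finite set of {\it states}, a finite set of variables, and a set of {\it rules} $\sigma\xi\leftrightarrow\sigma'\xi'$, where $\sigma,\sigma'$ are states and $\xi,\xi'$ are variables. A {\it term} is an expression $\sigma u$ with $\sigma$ a state and $u$ a monomial. A {\it step} replaces $\sigma\xi u$ by $\sigma'\xi'u$, or conversely, according to a rule. Two terms are {\it equivalent}, written $\sim$, if they are joined by a sequence of steps. Equivalent terms have the same degree.

\begin{prop}\label{linear}
There is a linear system with $11(q+1)+3$ variables, whose set $\Sigma$ of states does not depend on $q$, and which has distinct states $\alpha,\omega$ and distinct variables $v,v',h$ with the following properties.
\begin{enumerate}[{\rm (1)}]
\item Every rule involving $v$ or $v'$ has the form $\sigma v\leftrightarrow\sigma'v'$.
\item A term with state $\alpha$ or $\omega$ which is equivalent to $\alpha v^mh^n$ is equal to $\alpha v^mh^n$ or to $\omega v^{m-D}v'^Dh^n$.
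\item $\alpha v^Dh^n\sim\omega v'^Dh^n$ for some $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Subdivide the edges of $\Gamma$, and reverse some of the new edges, so that every edge is labelled by a single elementary move. The resulting graph $\Gamma'$ has no loops and does not depend on $q$. The moves are injective, so backtracking along an edge has no effect. Hence two configurations of $\Gamma$ are joined by a run in $\Gamma'$ if and only if they are joined by a run in $\Gamma$.

To the variables above we add $h$ and $p_i,g_i,r_i$ for $0\le i\le q$. The states are $\alpha$, $\omega$, the vertices of $\Gamma'$, and six {\it private} states $\tau_1,\dots,\tau_6$ for each edge with a label of the form $[\xi]$. We impose the rules $\alpha h\leftrightarrow\vs p_q$ and $\omega h\leftrightarrow\vf p_q$. For an edge $\sigma\to\sigma'$ labelled $\up$, $\mathsf{bot}$, $\mathsf{top}$, or $\mathsf{flip}$, we impose respectively
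\[
\sigma p_j\leftrightarrow\sigma'p_{j+1},\qquad \sigma p_0\leftrightarrow\sigma'p_0,\qquad \sigma p_q\leftrightarrow\sigma'p_q,\qquad \sigma v\leftrightarrow\sigma'v'.
\]
For an edge $\sigma\to\sigma'$ labelled $[\xi]$, we impose
\begin{gather*}
\sigma h\leftrightarrow\tau_1g_0,\qquad \tau_1h\leftrightarrow\tau_2r_0,\\
\tau_2p_{j+1}\leftrightarrow\tau_3p_j,\qquad \tau_3g_j\leftrightarrow\tau_4g_{j+1},\qquad \tau_4r_j\leftrightarrow\tau_2r_{j+1},\\
\tau_2p_0\leftrightarrow\tau_5h,\qquad \tau_5g_j\leftrightarrow\tau_6p_j,\qquad \tau_6r_j\leftrightarrow\sigma'\xi_j .
\end{gather*}
Throughout, $j$ takes all values for which the variables exist. Then (1) is clear.

We say that $\sigma p_iuh^n$ {\it represents} the configuration $(\sigma,i,u)$. We also let $\alpha uh^n$ and $\omega uh^n$ represent $(\vs,q,u)$ and $(\vf,q,u)$. On such terms, a step between non-private states keeps the configuration or follows one edge of $\Gamma'$.

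Now consider a sequence of steps which leaves such a term for the private states of an edge $\sigma\to\sigma'$ labelled $[\xi]$. It starts from $\sigma p_iuh^n$, or from $\sigma'p_i\xi_juh^n$ by consuming $\xi_j$. In the first case put $j=i$. As long as the state is private, the term is $u$ times a power of $h$ times one of
\[
\tau_1p_ag_b,\qquad \tau_2p_ag_br_c,\qquad \tau_3p_ag_br_c,\qquad \tau_4p_ag_br_c,\qquad \tau_5g_br_c,\qquad \tau_6p_br_c .
\]
Assign to these, in order, the pairs
\begin{gather*}
(a+b,\,a),\qquad (a+b,\,a+c),\qquad (a+b+1,\,a+c+1),\\
(a+b,\,a+c+1),\qquad (b,c),\qquad (b,c).
\end{gather*}
Every step between private states preserves the pair, so it is always $(i,j)$. Hence, up to powers of $h$, the sequence can leave the private states only at $\sigma'p_i\xi_ju$ or, provided that $j=i$, at $\sigma p_iu$. It therefore keeps the configuration or follows the edge. Conversely, $\sigma p_iuh^2\sim\sigma'p_i\xi_iuh$, as one sees by going $i$ times around the cycle $\tau_2,\tau_3,\tau_4$.

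It follows that every term with non-private state which is equivalent to $\alpha v^mh^n$ represents a configuration joined by a run to $(\vs,q,v^m)$. Also, any given run is imitated by steps once the exponent of $h$ is large. Since $v^m$ is $q$-clean and steps preserve degrees, (2) and (3) follow from Lemma \ref{square} with $i=q$.
\end{proof}

\subsection{Linearly presented modules}\label{linpres}

Let $P$ be a standard graded polynomial ring over an infinite field $k$. A {\it linearly presented module with $m$ generators} is a graded module $P^m/PK$, where $K$ is a $k$-subspace of $(P^m)_1$. We write $\rmH_M(\lambda)=\sum_i(\dim_kM_i)\lambda^i$ for the Hilbert series.

\begin{thm}\label{family}
There is an absolute constant $m_0\ge2$ with the following property. Let $q\ge0$ and $D=2^{2^q}$, and let $P$ have $11(q+1)+7$ variables. Then there are an integer $\nu\ge D$ and linearly presented $P$-modules $C^{(0)},\dots,C^{(D)}$ with $m_0$ generators such that
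\[
\rmH_{C^{(j)}}(\lambda)-\rmH_{C^{(0)}}(\lambda)=\frac{j\,\lambda^\nu}{1-\lambda}\qquad(0\le j\le D).
\]
\end{thm}

\begin{proof}
In the system of Proposition \ref{linear}, replace $v,v'$ by six variables $v_l,v'_l$ $(l=1,2,3)$, and replace each rule $\sigma v\leftrightarrow\sigma'v'$ by the three rules $\sigma v_l\leftrightarrow\sigma'v'_l$. Forgetting the index $l$ sends steps to steps. Conversely, a step of the old system starting from the image of a new term lifts to a step starting from that term.

Let $P$ be the polynomial ring in the variables of the new system, and $F$ the free $P$-module with basis $\Sigma$. Let $R\subseteq F$ be generated by the elements $\sigma\xi-\sigma'\xi'$ given by the rules, together with the terms
\begin{equation}\label{forbidden}
\alpha\xi\quad(\xi\ne v_1,v_2,v_3,h),\qquad \omega\xi\quad(\xi\ne v'_1,v'_2,v'_3,h),
\end{equation}
where $\xi$ is a variable. A $k$-basis of $M=F/R$ is given by the equivalence classes of terms which contain no multiple of a term (\ref{forbidden}). Terms in the other classes are zero in $M$.

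Let $U$ be the quotient of $P\alpha\oplus P\omega$ by the terms (\ref{forbidden}), and let $Z$ be the kernel of the natural map $\varphi\colon U\to M$. For $\ba=(a_1,a_2,a_3)\in\mathbb{N}^3$ and $n\ge0$, let $U_{\ba,n}$ be the plane with basis $\alpha v^{\ba}h^n$, $\omega v'^{\ba}h^n$. Then $U=\bigoplus U_{\ba,n}$. Steps preserve the total degree and the degree in each pair $v_l,v'_l$. So $Z$ is the direct sum of the spaces $Z_{\ba,n}=Z\cap U_{\ba,n}$.

Call $(\ba,n)$ {\it special} if the two basis terms of $U_{\ba,n}$ are equivalent and nonzero in $M$. In that case $Z_{\ba,n}$ is spanned by their difference. Otherwise it is spanned by a subset of the two basis terms. Let $n_0$ be the least $n$ as in Proposition \ref{linear}(3). Then
\begin{equation}\label{special}
(\ba,n)\text{ is special}\iff a_1+a_2+a_3=D\text{ and }n\ge n_0 .
\end{equation}
Indeed, necessity follows from Proposition \ref{linear}(2) by forgetting indices. For sufficiency, lifting steps gives $\alpha v^{\ba}h^n\sim\omega v'^{\ba}h^n$. By Proposition \ref{linear}(2) again, this class contains no multiple of a term (\ref{forbidden}).

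Choose $\zeta\in k^\times$ with $\zeta^i\ne1$ for $1\le i\le D$. Let $\gamma$ be the automorphism of $P$ which multiplies $v'_1$ and $v'_2$ by $\zeta$ and fixes the other variables. Let $\gamma_j$ be the $\gamma$-semilinear automorphism of $F$ which sends $\omega$ to $\zeta^{-j}\omega$ and fixes the other states. It also acts on $U$. The module $M^{(j)}=F/\gamma_j(R)$ has the same Hilbert series as $M$, and the natural map $\varphi_j\colon U\to M^{(j)}$ has kernel $\gamma_j(Z)$. Define $C^{(j)}$ by the exact sequence
\[
0\to Z\cap\gamma_j(Z)\to U\xrightarrow{(\varphi,-\varphi_j)}M\oplus M^{(j)}\to C^{(j)}\to0 .
\]
Thus $C^{(j)}$ is obtained by identifying the two copies of $\alpha$ and the two copies of $\omega$. It is linearly presented with $m_0=2|\Sigma|-2$ generators.

If $(\ba,n)$ is not special, then $\gamma_j(Z_{\ba,n})=Z_{\ba,n}$. If it is special, then $\gamma_j(Z_{\ba,n})$ is the line spanned by
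\[
\alpha v^{\ba}h^n-\zeta^{a_1+a_2-j}\,\omega v'^{\ba}h^n,
\]
which equals $Z_{\ba,n}$ exactly when $a_1+a_2=j$. By (\ref{special}), there are $j+1$ such $\ba$ for each $n\ge n_0$. Hence the Hilbert series of $Z\cap\gamma_j(Z)$ is the sum of $(j+1)\lambda^{D+n_0}/(1-\lambda)$ and a series independent of $j$. The assertion follows with $\nu=D+n_0$.
\end{proof}

Next we reduce the number of generators to three. For a fixed number of generators, this multiplies the number of variables by a constant.

\begin{prop}\label{three}
Let $C$ be a linearly presented module with $m\ge2$ generators over a polynomial ring $P$ in $n\ge1$ variables. Then there is a linearly presented torsion module $C'$ with three generators, over a polynomial ring in $n\binom{m+1}{2}$ variables, such that
\[
\rmH_{C'}(\lambda)=\rmH_C(\lambda)+\frac{\binom m2}{(1-\lambda)^n}+3-\binom{m+1}2 .
\]
\end{prop}

\begin{proof}
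Let $\calO=k[y,z]/(y,z)^m$. It has dimension $\binom{m+1}2$, and its socle has dimension $m$. Write $C=P^m/PK$ and identify $P^m$ with $(y,z)^{m-1}\calO\otimes_kP$. Then $PK$ is an ideal of $\calO\otimes_kP$. Put $\Lambda=(\calO\otimes_kP)/PK$, graded with $\calO$ in degree zero. As a graded $P$-module, $\Lambda\cong P^{\binom m2}\oplus C$.

Let $V=\calO\otimes_kP_1$ and $P'=\Sym_k(V)$. Let $C'$ be the $P'$-module with generators $\be_0,\be_1,\be_2$ and relations
\[
\xi\,\be_1=(y\xi)\,\be_0,\quad \xi\,\be_2=(z\xi)\,\be_0\quad(\xi\in V),\qquad \xi\,\be_0=0\quad(\xi\in K),
\]
where $y\xi$ and $z\xi$ are computed in $V=P'_1$. The natural map $P'\to\Lambda$ is onto in positive degrees. So sending $\be_0,\be_1,\be_2$ to $1,y,z$ defines surjections $C'_i\to\Lambda_i$ for $i\ge1$.

On the other hand, $C'_i=P'_i\be_0$ for $i\ge1$. For $\xi,\eta\in V$ we have
\[
(y\xi)\,\eta\,\be_0=\xi\eta\,\be_1=\xi\,(y\eta)\,\be_0,
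\]
and similarly for $z$. Hence the surjection $P'_i\to C'_i$ factors through $\Sym^i_\calO(V)=\calO\otimes_kP_i$. It kills $P_{i-1}K$, so it factors through $\Lambda_i$. Therefore $C'_i\cong\Lambda_i$ for $i\ge1$, which gives the formula. In particular $\dim C'=n<\dim P'$, so $C'$ is a torsion module.
\end{proof}

\subsection{Sally module}\label{sally}

Let $(A,\fkm,k)$ be a Cohen--Macaulay local ring of dimension $d\ge2$ with $k$ infinite. Let $I$ be an $\fkm$-primary ideal with minimal reduction $Q=(a_1,\dots,a_d)$, and put $\calT=A[Qt]$. The {\it Sally module} is the graded $\calT$-module
\[
\calS=\calS_Q(I)=IA[It]/I\calT=\bigoplus_{n\ge1}I^{n+1}/Q^nI .
\]
Set $B=k[X_1,\dots,X_d]$. If $\fkm\calS=0$, or if $A$ has a coefficient field, then $\calS$ is a graded $B$-module, with $X_i$ acting as $a_it$. We use the following known facts. None of them restricts the characteristic of $k$.

\begin{prop}\label{facts}
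Put $\rho=\rho(I)$.
\begin{enumerate}[{\rm (1)}]
\item {\rm (\cite[Proposition 2.2]{GNO})} For all $n\ge0$,
\[
\ell_A(A/I^{n+1})=\rme_0(I)\tbinom{n+d}{d}-\bigl(\rme_0(I)-\ell_A(A/I)\bigr)\tbinom{n+d-1}{d-1}-\ell_A(\calS_n).
\]
\item {\rm (\cite[Remark 2.4 and Proposition 2.8]{K3})} If $A$ has a coefficient field, then $\calS$ is isomorphic to a graded submodule of $B^\rho$ of rank $\rho$, and $(\calS/B_+\calS)_n\cong I^{n+1}/QI^n$ for $n\ge1$.
\item {\rm (\cite[Proposition 3.2]{K3})} If $A$ has a coefficient field, then $a^\rho I^2\subseteq QI^{\rho+1}$ for every $a\in I$.
\end{enumerate}
\end{prop}

Suppose that there is a graded exact sequence $0\to\calS\to B^\rho\to C\to0$ for some integer $\rho$, with $C$ a torsion module. Then (1) shows that $\rho=\rho(I)$ and that
\begin{equation}\label{series}
\sum_{n\ge0}\ell_A(A/I^{n+1})\lambda^n=\frac{\rme_0(I)}{(1-\lambda)^{d+1}}-\frac{\rme_1(I)}{(1-\lambda)^d}+\rmH_C(\lambda).
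\end{equation}
In particular, the Hilbert polynomial of $C$ is $\sum_{i=2}^d(-1)^i\rme_i(I)\binom{n+d-i}{d-i}$.

\section{Main results}\label{results}

We keep the notation of Subsection \ref{sally}. Kumashiro \cite[Corollary 4.2]{K3} showed that every submodule of $B^\rho$ generated in degree one is a Sally module over a suitable ring. Our first step shows that, at the cost of four variables, the ring can be prescribed.

\begin{prop}\label{realize}
Suppose that $n=d-4\ge1$, and let $\rho\ge1$. Let $M\subseteq B^\rho$ be generated by vectors of linear forms in $X_1,\dots,X_n$. Then $A$ has an $\fkm$-primary ideal $I$ and a parameter ideal $Q\subseteq I$ such that
\[
I^3=QI^2,\qquad \fkm I^2\subseteq QI,\qquad \calS_Q(I)\cong M .
\]
\end{prop}

\begin{proof}
Choose $b\ge1$ and $c_{ijl}\in A$ so that $M$ is generated by the images of the $b$ vectors $\sum_{i=1}^n\sum_{l=1}^\rho c_{ijl}X_i\be_l$ $(1\le j\le b)$. Let $x_1,\dots,x_n,w_1,\dots,w_4$ be a system of parameters of $A$. Put $L=2\rho nb$ and
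\[
Q=(x_1^2,\dots,x_n^2,\,w_1^{L+\rho},\dots,w_4^{L+\rho}),\qquad W=(w_1w_2w_3w_4)^L .
\]
For each multiple $\beta$ of $\rho$ with $0\le\beta\le L$, set $u(\beta)=(w_1w_3)^\beta(w_2w_4)^{L-\beta}$. Then
\begin{equation}\label{products}
u(\beta)u(L-\beta)=W,\qquad u(\beta)u(\beta')\in Q^2\ \text{ if }\beta+\beta'\ne L,\qquad Wu(\beta)\in Q^2 .
\end{equation}
Indeed, each of the last two products is divisible by $(w_1w_3)^{L+\rho}$ or by $(w_2w_4)^{L+\rho}$.

Let $\beta_{ij}$ $(1\le i\le n,\ 1\le j\le b)$ be the $nb$ distinct multiples of $\rho$ in the interval $[0,L/2)$. Put $y_l=w_1^{l-1}w_2^{\rho-l}$ for $1\le l\le\rho$, and $Y=(y_1W,\dots,y_\rho W)$. Define
\[
z_j=\sum_ix_i\,u(\beta_{ij}),\qquad z'_j=\sum_{i,l}c_{ijl}\,x_iy_l\,u(L-\beta_{ij}),\qquad \theta_j=\sum_{i,l}c_{ijl}\,x_i^2\,y_lW,
\]
and set
\[
I=Q+I',\qquad I'=(z_1,\dots,z_b,z'_1,\dots,z'_b)+\fkm Y .
\]
By (\ref{products}), we have $z_jz'_j\equiv\theta_j$ modulo $Q^2$, every other product of two of the elements $z_j,z'_j$ lies in $Q^2$, and $YI'\subseteq Q^2$. Hence
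\[
I^2=QI+(\theta_1,\dots,\theta_b).
\]
Since $\theta_j\in QY$, we get $\fkm\theta_j\subseteq QI$ and $I\theta_j\subseteq Q\theta_j+Q^3\subseteq QI^2$. Thus $\fkm I^2\subseteq QI$ and $I^3=QI^2$.

We claim that $y_1W,\dots,y_\rho W$ form a $k$-basis of $(Y+I)/I$. Suppose that $\sum_lf_ly_lW\in I$ with $f_l\in A$. We work in $A'=A/(x_1,\dots,x_n)$, where $w_1,\dots,w_4$ is a regular sequence and $IA'=(Q+\fkm Y)A'$. After changing the $f_l$ by elements of $\fkm$, we have $\sum_lf_ly_lW\in QA'$. Fix $l$ and multiply by $w_1^{\rho-l}w_2^{l-1}(w_3w_4)^{\rho-1}$. All summands except the $l$th fall into $QA'$. Therefore
\[
f_l\in QA':(w_1w_2w_3w_4)^{L+\rho-1}=(w_1,\dots,w_4)A',
\]
so $f_l\in\fkm$, as claimed.

Finally, $I^{i+1}=Q^{i-1}I^2\subseteq Q^i$ for $i\ge1$. So $\calS$ is the submodule of $\calT/I\calT=(A/I)[X_1,\dots,X_d]$ generated by the images $\sum_{i,l}c_{ijl}X_i\,y_lW$ of the elements $\theta_jt$. By the claim, $((Y+I)/I)[X_1,\dots,X_d]$ is $B$-free with basis $y_1W,\dots,y_\rho W$. Hence $\calS\cong M$.
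\end{proof}

Together with Proposition \ref{three}, this shows that rank three is universal.

\begin{thm}\label{universal}
Let $C$ be a linearly presented module with $m\ge2$ generators over a polynomial ring in $n\ge1$ variables over $k$. Put $n'=n\binom{m+1}2$, and suppose that $d\ge n'+4$ and $\rho\ge3$. Then $A$ has an $\fkm$-primary ideal $I$ with a minimal reduction $Q$ such that $I^3=QI^2$, $\fkm I^2\subseteq QI$, $\rho(I)=\rho$, and
\begin{align*}
\sum_{i\ge0}\ell_A(A/I^{i+1})\lambda^i={}&\frac{\rme_0(I)}{(1-\lambda)^{d+1}}-\frac{\rme_1(I)}{(1-\lambda)^d}\\
&+\frac1{(1-\lambda)^{d-n'}}\left(\rmH_C(\lambda)+\frac{\binom m2}{(1-\lambda)^n}+\rho-\binom{m+1}2\right).
\end{align*}
\end{thm}

\begin{proof}
Let $C'$ be the module of Proposition \ref{three}, over $P'=k[X_1,\dots,X_{n'}]$. Then $(C'\oplus k^{\rho-3})\otimes_{P'}B$ is a torsion module of the form $B^\rho/M$, where $M$ is generated by vectors of linear forms in $X_1,\dots,X_{n'}$. Apply Proposition \ref{realize} and (\ref{series}).
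\end{proof}

We now reach the main theorem. Let $m_0$ be the constant of Theorem \ref{family}, and put $\kappa=18\binom{m_0+1}2+4$.

\begin{thm}\label{main}
Let $A$ be any Cohen--Macaulay local ring of dimension $d$ with infinite residue field. Let $\rho\ge3$ and $q\ge0$ be integers with $d\ge\kappa(q+1)$, and put $D=2^{2^q}$. Then there are $\fkm$-primary ideals $I_0,\dots,I_D$ of $A$, with minimal reductions $Q_0,\dots,Q_D$, and an integer $2\le n'\le d$ such that, for all $j$,
\begin{enumerate}[{\rm (1)}]
\item $I_j^3=Q_jI_j^2$, $\fkm I_j^2\subseteq Q_jI_j$, and $\rme_1(I_j)=\rme_0(I_j)-\ell_A(A/I_j)+\rho$;
\item $\rme_i(I_j)=\rme_i(I_0)$ for $2\le i<n'$, and $\rme_{n'}(I_j)=\rme_{n'}(I_0)+(-1)^{n'}j$.
\end{enumerate}
In particular, these ideals have more than $2^{2^q}$ different tuples $(\rme_2,\dots,\rme_d)$.
\end{thm}

\begin{proof}
Put $n=11(q+1)+7$ and $n'=n\binom{m_0+1}2$. Since $n\le18(q+1)$, we have $n'+4\le\kappa(q+1)\le d$. Apply Theorem \ref{universal} to the modules $C^{(j)}$ of Theorem \ref{family}. We obtain ideals $I_j$ satisfying (1). The last summands of their series in Theorem \ref{universal}, for $I_j$ and for $I_0$, differ by
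\begin{equation}\label{difference}
\frac{j\,\lambda^\nu}{(1-\lambda)^{d-n'+1}} .
\end{equation}
Comparing the coefficients of $\lambda^s$ for $s\gg0$, we get
\[
\sum_{i=2}^d(-1)^i\bigl(\rme_i(I_j)-\rme_i(I_0)\bigr)\binom{s+d-i}{d-i}=j\binom{s-\nu+d-n'}{d-n'} .
\]
This gives (2).
\end{proof}

Let $G(I)$ denote the associated graded ring of $I$.

\begin{cor}\label{regularity}
If $d\ge\kappa(q+1)$, then $A$ has an $\fkm$-primary ideal $I$ with a minimal reduction $Q$ such that $I^3=QI^2$, $\rho(I)=3$, and $\reg G(I)>2^{2^q}-d$.
\end{cor}

\begin{proof}
We may assume that $D\ge d$. In the proof above, take $\rho=3$ and $s=\nu-(d-n')-1$, so that $s\ge D-d\ge0$. For $j=1$, the coefficient of $\lambda^s$ in (\ref{difference}) is zero, whereas the corresponding polynomial takes the value $\pm1$ at $s$. Hence, for $I=I_0$ or $I=I_1$, the length $\ell_A(A/I^{s+1})$ is not given by the Hilbert polynomial. By the Grothendieck--Serre formula, this forces $s<\reg G(I)$.
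\end{proof}

We turn to upper bounds. Passing to the completion of $A[X]_{\fkm A[X]}$ preserves Hilbert functions. So for rings containing a field we may assume that there is an infinite coefficient field.

\begin{thm}\label{upper}
For all $\rho\ge1$ and $d\ge2$, we have $\rmE(\rho,d)\le(4\rho^3d^3)^{d^22^{d+1}}$.
\end{thm}

\begin{proof}
By Proposition \ref{facts}(2), we may regard $\calS$ as a submodule of $B^\rho$ such that $C=B^\rho/\calS$ is a torsion module. We first bound the degrees of the generators of $\calS$. The elements of $I$ act on
\[
\overline{\calS}=\calS/B_+\calS=\bigoplus_{n\ge1}I^{n+1}/QI^n
\]
by commuting operators of degree one, and $\overline{\calS}$ is generated by $\overline{\calS}_1$ under these operators. Hence each operator is determined by its restriction $\overline{\calS}_1\to\overline{\calS}_2$. Since $\dim_k\overline{\calS}_1\le\rho d$ and $\dim_k\overline{\calS}_2\le\rho d^2$, the operators form a vector space of dimension at most $\rho^2d^3$. The $\rho$th power of each is zero by Proposition \ref{facts}(3). So every product of more than $\rho^2d^3(\rho-1)$ of them vanishes, and $\calS$ is generated in degrees at most $\rho^3d^3$.

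Identify the basis of $B^\rho$ with the monomials of degree $\rho-1$ in two new variables $y,z$. Let $J$ be the ideal of $B[y,z]$ generated by $\calS$ and $(y,z)^\rho$. It is generated in degrees at most $2\rho^3d^3$. By Caviglia and Sbarra \cite{CS}, a graded ideal generated in degrees at most $\delta$ in a polynomial ring in $N\ge2$ variables over any field has regularity at most $(2\delta)^{2^{N-2}}$. Thus
\[
\reg J\le r:=(4\rho^3d^3)^{2^d}.
\]
As a graded $B$-module, $B[y,z]/J$ is the direct sum of $C(1-\rho)$ and a free module generated in degrees less than $\rho-1$. Hence $\dim_kC_n$ agrees with the Hilbert polynomial of $C$ for $n\ge r$. This polynomial has degree at most $d-2$, so it is determined by $\dim_kC_n$ for $r\le n\le r+d-2$. Each of these $d-1$ numbers is at most $\rho(r+d)^{d-1}<r^{2d}$. So there are at most $r^{2d^2}$ possibilities for the polynomial, and it determines $(\rme_2(I),\dots,\rme_d(I))$.
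\end{proof}

\begin{cor}\label{growth}
For $\rho\ge3$ and $d\ge\kappa$,
\[
\frac d\kappa-2\le\log_2\log_2\rmE(\rho,d)\le d+1+2\log_2d+\log_2\log_2(4\rho^3d^3).
\]
The same bounds hold if one counts only the ideals of a single Cohen--Macaulay local ring of dimension $d$ which contains a field and has infinite residue field.
\end{cor}

\begin{proof}
Combine Theorem \ref{main}, for $q=\lfloor d/\kappa\rfloor-1$, with Theorem \ref{upper}.
\end{proof}

The next result shows that Theorem \ref{main} fails for $\rho=2$.

\begin{prop}\label{ranktwo}
The ideals with $I^3=QI^2$ and $\rho(I)=2$, in Cohen--Macaulay local rings of dimension $d$ containing a field, have fewer than $5^d$ different tuples $(\rme_2(I),\dots,\rme_d(I))$.
\end{prop}

\begin{proof}
By Proposition \ref{facts}(2), it suffices to count the Hilbert functions of linearly presented modules $C=B^2/BK$. We may assume that $k$ is algebraically closed. Put $R=k[y,z]$, identify $(B^2)_1$ with $R_1\otimes_kB_1$, and set $M=(R\otimes_kB_1)/RK$. This is a linearly presented $R$-module with $d$ generators, and $C_n$ is the part of $R$-degree one of $\Sym^n_RM$.

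By the Kronecker--Weierstrass theorem \cite[Chapter XII]{G}, $M$ is a direct sum of blocks. A block with $m\ge1$ generators is presented either by a fixed $m\times(m-1)$ pencil, or by a fixed $m\times(m+1)$ pencil, or by a Jordan block with an eigenvalue in $\mathbb{P}^1(k)$. Write $M=M'\oplus\bigoplus_aM_a$, where $M_a$ collects the Jordan blocks with eigenvalue $a$.

Let $a\ne a'$, and choose coordinates in which both are finite. Then $M_a$ and $M_{a'}$ are presented by matrices $y-zJ_a$ and $y-zJ_{a'}$. The degree one part of $M_a\otimes_RM_{a'}$ is the cokernel of $J_a\otimes1-1\otimes J_{a'}$, which is invertible. So the summands of $\Sym_R^nM$ involving two eigenvalues vanish in degree one, and
\[
\dim_kC_n=\dim_k[\Sym^n_RM']_1+\sum_a\Bigl(\dim_k[\Sym_R^n(M'\oplus M_a)]_1-\dim_k[\Sym_R^nM']_1\Bigr).
\]
A change of coordinates preserves the isomorphism class of $M'$, so each summand can be computed with $a=0$. Then, in the standard form of the blocks, all relations are terms or differences of two terms. Hence each dimension is a number of equivalence classes of terms, and does not depend on $k$.

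The Hilbert function of $C$ is therefore determined by an ordered list of blocks, with sizes adding up to $d$, in which each block has one of four marks: first kind, second kind, Jordan block with a new eigenvalue, or Jordan block with the preceding eigenvalue. There are at most $\sum_{i}\binom{d-1}{i-1}4^i=4\cdot5^{d-1}$ such lists.
\end{proof}

Finally we consider maximal ideals. Let $\rmN(d,e)$ be the number of Hilbert polynomials of the maximal ideals of Cohen--Macaulay local rings of dimension $d$ and multiplicity $e$ containing a field. If such a ring has embedding dimension $d+h$, then $\rme_1(\fkm)\ge2e-h-2$. The Hilbert function is known when equality holds \cite{EV} and when the two sides differ by one \cite{OR}. A difference of three already gives the largest possible order of growth.

\begin{thm}\label{maximal}
Let $k$ be an infinite field, $d\ge\kappa(q+1)$, and $e\ge6\kappa(q+1)$. Then there are more than $2^{2^q}$ Cohen--Macaulay local $k$-algebras of dimension $d$ and multiplicity $e$, with pairwise different Hilbert polynomials, all satisfying $\fkm^4=Q\fkm^3$ and $\rme_1(\fkm)=2e-h+1$. Moreover, $\log\log\rmN(d,d)=\Theta(d)$.
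\end{thm}

\begin{proof}
Take $\rho=3$ in the proof of Theorem \ref{main}. It provides more than $2^{2^q}$ submodules $M\subseteq B^3$ of rank three with pairwise different Hilbert polynomials. Each is generated by $b=3n'$ vectors $(f_{1j},f_{2j},f_{3j})$ of linear forms. Put $g=e-1-2b$. Then $g\ge3$, because $n'+4\le\kappa(q+1)$.

We adapt the rings of \cite[Theorem 4.1]{K3}. Let $R=k[[X_1,\dots,X_d]]$, with maximal ideal $\fkn$. Put $\theta_j=\sum_{l=1}^3f_{lj}y_l$, and let $A$ be the quotient of $R[y_1,\dots,y_g,z_1,\dots,z_b]$ by the relations
\[
y_ly_{l'}=0,\qquad y_lz_j=0,\qquad z_jz_{j'}=0\ \ (j\ne j'),\qquad z_j^3=\theta_j .
\]
If the last relations are replaced by $z_j^4=0$, we get a free $R$-algebra in which the elements $z_j^3-\theta_j$ are part of an $R$-basis and span an ideal. So $A$ is $R$-free with basis $1,y_l,z_j,z_j^2$. Since the $y_l$ and $z_j$ are nilpotent, $A$ is a Cohen--Macaulay local ring of multiplicity $e$, and $Q=\fkn A$ is a reduction of $\fkm$. We have $h=b+g$ and $\fkm^4=Q\fkm^3$. For $i\ge2$,
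\[
\fkm^{i+1}=\fkn^{i+1}\oplus\bigoplus_j\fkn^iz_j\oplus\bigoplus_j\fkn^{i-1}z_j^2\oplus\Bigl(\sum_l\fkn^iy_l+\sum_j\fkn^{i-2}\theta_j\Bigr),
\]
and hence
\[
\ell_A(A/\fkm^{i+1})=\binom{i+d}d+(b+g)\binom{i+d-1}d+b\binom{i+d-2}d-\dim_kM_{i-1}.
\]
So the Hilbert polynomials are pairwise different, and $\rme_1(\fkm)=3b+g+3=2e-h+1$.

Taking $e=d$ gives the lower bound for $\rmN(d,d)$. For the upper bound, Kirby's inequality $\rme_1(\fkm)\le\binom e2$ (see \cite{Ki,RV}) gives $0\le\rho(\fkm)<e^2$. The value $\rho(\fkm)=0$ contributes one polynomial. Summing Theorem \ref{upper} over the other values, we get $\rmN(d,e)\le e^2(4e^6d^3)^{d^22^{d+1}}$.
\end{proof}

\begin{rem}
We have not tried to make $\kappa$ small, and we do not know whether $d^{-1}\log_2\log_2\rmE(\rho,d)$ converges. Our results do not decide Rossi's bound on the reduction number in positive characteristic. The proof of Theorem \ref{upper} uses only a weak substitute for it.
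\end{rem}

We end with two instances of Theorem \ref{universal}, which indicate what a classification in rank three would have to contain.

\begin{ex}
Let $P$ be a polynomial ring in $n\ge2$ variables over an infinite field $k$, and let $A=k[[x_1,\dots,x_d]]$.
\begin{enumerate}[{\rm (1)}]
\item Let $J\subseteq P$ be generated by quadrics. Then $C=(P_+/J)(1)$ is linearly presented with $n$ generators. So for $d=n\binom{n+1}2+4$, the Hilbert function of $P/J$ can be read off from that of an ideal $I$ of $A$ with $I^3=QI^2$ and $\rme_1(I)=\rme_0(I)-\ell_A(A/I)+3$.
\item Let $M$ be any finitely generated graded $P$-module of dimension at least two. For $r\gg0$, the truncation $C=M_{\ge r}(r)$ is linearly presented with at least two generators. So for $d\gg0$, the values $\dim_kM_i$ $(i\ge r)$ can be read off in the same way.
\end{enumerate}
\end{ex}

\begin{thebibliography}{GNO2}

\bibitem[BS]{BS} D. Bayer and M. Stillman, {\it On the complexity of computing syzygies}, J. Symbolic Comput. {\bf 6} (1988), 135--147.

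\bibitem[CS]{CS} G. Caviglia and E. Sbarra, {\it Characteristic-free bounds for the Castelnuovo--Mumford regularity}, Compos. Math. {\bf 141} (2005), 1365--1373.

\bibitem[EV]{EV} J. Elias and G. Valla, {\it Rigid Hilbert functions}, J. Pure Appl. Algebra {\bf 71} (1991), 19--41.

\bibitem[G]{G} F. R. Gantmacher, {\it The theory of matrices}, Vol. 2, Chelsea, 1959.

\bibitem[GNO]{GNO} S. Goto, K. Nishida, and K. Ozeki, {\it Sally modules of rank one}, Michigan Math. J. {\bf 57} (2008), 359--381.

\bibitem[GNO2]{GNO2} S. Goto, K. Nishida, and K. Ozeki, {\it The structure of Sally modules of rank one}, Math. Res. Lett. {\bf 15} (2008), 881--892.

\bibitem[H]{H} C. Huneke, {\it Hilbert functions and symbolic powers}, Michigan Math. J. {\bf 34} (1987), 293--318.

\bibitem[Ki]{Ki} D. Kirby, {\it The reduction number of a one-dimensional local ring}, J. London Math. Soc. (2) {\bf 10} (1975), 471--481.

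\bibitem[Ko]{Ko} J. Koh, {\it Ideals generated by quadrics exhibiting double exponential degrees}, J. Algebra {\bf 200} (1998), 225--245.

\bibitem[K1]{K1} S. Kumashiro, {\it Ideals of reduction number two}, arXiv:1911.08918.

\bibitem[K2]{K2} S. Kumashiro, {\it Graded filtrations and ideals of reduction number two}, arXiv:2105.07185.

\bibitem[K3]{K3} S. Kumashiro, {\it Rossi's conjecture and the ubiquity of Sally modules}, arXiv:2612.34256.

\bibitem[MM]{MM} E. W. Mayr and A. R. Meyer, {\it The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. {\bf 46} (1982), 305--329.

\bibitem[No]{No} D. G. Northcott, {\it A note on the coefficients of the abstract Hilbert function}, J. London Math. Soc. {\bf 35} (1960), 209--214.

\bibitem[O]{O} A. Ooishi, {\it $\Delta$-genera and sectional genera of commutative rings}, Hiroshima Math. J. {\bf 17} (1987), 361--372.

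\bibitem[OR]{OR} K. Ozeki and M. E. Rossi, {\it The structure of the Sally module of integrally closed ideals}, Nagoya Math. J. {\bf 227} (2017), 49--76.

\bibitem[R]{R} M. E. Rossi, {\it A bound on the reduction number of a primary ideal}, Proc. Amer. Math. Soc. {\bf 128} (2000), 1325--1332.

\bibitem[RV]{RV} M. E. Rossi and G. Valla, {\it Hilbert functions of filtered modules}, Lecture Notes of the Unione Matematica Italiana {\bf 9}, Springer, 2010.

\bibitem[S]{S} J. D. Sally, {\it Hilbert coefficients and reduction number 2}, J. Algebraic Geom. {\bf 1} (1992), 325--333.

\bibitem[ST]{ST} V. Srinivas and V. Trivedi, {\it On the Hilbert function of a Cohen--Macaulay local ring}, J. Algebraic Geom. {\bf 6} (1997), 733--751.

\bibitem[V]{V} W. V. Vasconcelos, {\it Hilbert functions, analytic spread, and Koszul homology}, Contemp. Math. {\bf 159} (1994), 401--422.

\end{thebibliography}

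\end{document}
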